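\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\II}{{\rm i}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\eop}{\hfill $\Box$\medskip}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\vspace*{1cm}
\begin{center}
{\Large \bf A short proof of the central limit theorem for the rescaled L\'evy area
of fractional Brownian motion with Hurst index $H<1/4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2mm}
\begin{quote}
\footnotesize
Let $B(\eta)$ be the analytic approximation of a planar fractional Brownian motion $B$ with Hurst index
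$\alpha<1/4$. J.~Unterberger proved that the L\'evy area of $B(\eta)$, multiplied by $\eta^{\half(1-4\alpha)}$,
converges in law to the increments of a Brownian motion independent of $B$. We give a short and elementary proof of
this functional limit theorem. Given one component, the area is Gaussian, and its variance is an absolutely
convergent integral of quadratic variations of that component. The law of large numbers for these quadratic variations
does the rest. No diagrams, cumulants or limit theorems on Wiener chaos are needed.
\end{quote}

\vspace{4mm}

\setcounter{section}{-1}
\section{Introduction}

Fractional Brownian motion (fBm) with Hurst index $\alpha\in(0,1)$ is the centered Gaussian process
$(B_t)_{t\in\R}$ such that $B_0=0$ and $\E[(B_t-B_s)^2]=|t-s|^{2\alpha}$. Let $B=(B^{(1)},B^{(2)})$ consist of two
independent copies. To solve equations driven by $B$ with rough path theory \cite{Lyo98}, one must first give a
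meaning to the iterated integral of $B^{(2)}$ against $B^{(1)}$. For $\alpha>1/4$ this can be done by regularizing $B$ and
passing to the limit \cite{CQ02,Unt09}. For $\alpha<1/4$ the variance of the regularized integral blows up.
{\em We fix $\alpha\in(0,1/4)$ throughout.}

The regularization of \cite{Unt09} starts from a centered complex Gaussian process $\Xi'$, analytic on the upper
half-plane, with
\begin{equation}\label{eq:Xi}
\E[\Xi'(z)\overline{\Xi'(w)}]=\frac{\alpha(1-2\alpha)}{2\cos\pi\alpha}\,(-\II(z-\bar w))^{2\alpha-2},
\qquad \E[\Xi'(z)\Xi'(w)]=0 .
\end{equation}
For $\eta>0$ one sets $B_t(\eta):=2\Re\int_0^{t+\II\eta/2}\Xi'(z)\,dz$. Let $B^{(1)}(\eta)$, $B^{(2)}(\eta)$ be two
independent copies of this smooth process. The {\em L\'evy area} and the {\em rescaled L\'evy area} are, for $s,t\in\R$,
\begin{equation}
\A_{s,t}(\eta):=\int_s^t dB^{(1)}_x(\eta)\int_s^x dB^{(2)}_y(\eta),\qquad
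\tA_{s,t}(\eta):=\eta^{\half(1-4\alpha)}\A_{s,t}(\eta).
\end{equation}
Our purpose is to prove the main theorem of J.~Unterberger's paper \cite{Unt08}.

\medskip

{\bf Theorem A.}
{\it As $\eta\to0$, the process $(B^{(1)}(\eta),B^{(2)}(\eta),\tA(\eta))$ converges in law to
$(B^{(1)},B^{(2)},\sigma\,\delta W)$. Here $\delta W_{s,t}=W_t-W_s$, where $W$ is a two-sided standard Brownian motion
independent of $(B^{(1)},B^{(2)})$, and
\begin{equation}\label{eq:sigma}
\sigma^2=\lim_{\eta\to0}\E[\tA_{0,1}(\eta)^2]
=\frac{2^{4\alpha-1}\,\pi\alpha^2\,\Gamma(1-4\alpha)}{\cos^2(\pi\alpha)\,\Gamma(1-2\alpha)^2}.
\end{equation}
The convergence holds in $C(\R)\times C(\R)\times C(\R^2)$ with the topology of uniform convergence on compact sets,
and therefore also in the Skorokhod topology.}

\medskip

The limit in (\ref{eq:sigma}) is the constant called $C_{irr,1}$ in \cite{Unt08}. The closed form printed there lacks a
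normalizing factor; see the Appendix.

The original proof finds the asymptotics of all moments of the area, through a diagrammatic expansion and a study of
the singularities of iterated integrals of analytic functions. It is remarked in \cite{Unt08} that, by the theorem of
D.~Nualart and G.~Peccati \cite{NP05}, moments of orders two and four would suffice. M.~Hairer
\cite[Section 3]{Hai24} follows this route, with diagram estimates, for mollified fBm. He obtains more, namely the
convergence of the whole rough path for $\alpha\le1/4$. The same tools are applied in \cite{NTU10} to the discretization
error of the area for $\alpha>1/4$. S.~Darses, I.~Nourdin and D.~Nualart \cite[(1.11)]{DNN10} prove the analogue of
Theorem A for moving averages of $B$, with the area taken over one fixed interval.

Our argument is as follows. Given $B^{(2)}(\eta)$, the rescaled area is a centered Gaussian variable, so the problem is to show that its
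conditional variance $V_\eta$ tends to a constant. The covariance function $k$ of the derivative of $B(1)$ has integral
zero. This allows us to write
\[
V_\eta=-\half\int_\R k(u)\,Q_\eta(u)\,du ,
\]
where $Q_\eta(u)\ge0$ is, up to boundary terms, the normalized quadratic variation of $B^{(2)}(\eta)$ at lag $\eta u$.
For each $u$, the variable $Q_\eta(u)$ obeys a law of large numbers. Moreover $\E[Q_\eta(u)]=O(|u|^{2\alpha})$ and
$k(u)=O((1+|u|)^{2\alpha-2})$, so dominated convergence applies exactly when $\alpha<1/4$. The same bounds give
tightness. The fourth cumulant of the rescaled area, which equals $3\,{\rm Var}\,V_\eta$, never has to be estimated, because we work
with one lag at a time.

Each ingredient is classical. Conditioning on one component is familiar from derivations of L\'evy's formula
for the Brownian area; see also the mixed normal limit in \cite[Theorem 12]{DNN10}. Lemma \ref{lem:var} is the regularized
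form of the usual expression for the variance of a Wiener integral with respect to fBm as a fractional Sobolev seminorm;
see for instance \cite{BJ06}. Laws of large numbers for Gaussian quadratic variations go back to \cite{Bax56,Gla61}.
Our contribution is to combine them so that Theorem A reduces to dominated convergence.
Besides elementary Gaussian calculus, we use only L\'evy's continuity theorem, Kolmogorov's tightness criterion and,
for the value of $\sigma$, Plancherel's formula. We do not address the finer expansions of the
moments or the exponential bound also given in \cite{Unt08}.

Section 1 studies the conditional variance and Section 2 deduces Theorem A. The constant is evaluated in the Appendix.

\section{Conditional variance of the L\'evy area}

Subsection 1.1 records the covariance of the approximation. Subsection 1.2 expresses the conditional variance in terms of
quadratic variations, and subsection 1.3 finds its limit.

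We abbreviate $X:=B^{(1)}(\eta)$ and $Y:=B^{(2)}(\eta)$. The norm of $L^2(\R)$ is written $\|\cdot\|$, and
that of $L^p(\Omega)$ is written $\|\cdot\|_p$. We set $\Delta_hf(x):=f(x+h)-f(x)$. The constants $C$ and $C_p$ depend only on
$\alpha$, respectively on $\alpha$ and $p$.

\subsection{Definitions and covariance kernels}

\begin{Definition}
For $u\in\R$, let
\[
v(u):=\frac{\Re(1-\II u)^{2\alpha}-1}{\cos\pi\alpha},\qquad
k(u):=\half v''(u)=\frac{\alpha(1-2\alpha)}{\cos\pi\alpha}\,\Re(1-\II u)^{2\alpha-2}.
\]
\end{Definition}

These functions are even, $v(0)=v'(0)=0$, and
\begin{equation}\label{eq:bounds}
|k(u)|\le C(1+|u|)^{2\alpha-2},\qquad |v'(u)|\le C(1+|u|)^{2\alpha-1},\qquad |v(u)|\le C|u|^{2\alpha}.
\end{equation}
Since $v'$ vanishes at infinity and $4\alpha-2<-1$, we have
\begin{equation}\label{eq:key}
\int_\R k(u)\,du=0,\qquad \int_\R|k(u)|\,|u|^{2\alpha}\,du<\infty .
\end{equation}

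By (\ref{eq:Xi}), the derivative of $X$, and likewise that of $Y$, has covariance
\begin{equation}\label{eq:cov}
\E[X'_xX'_y]=\eta^{2\alpha-2}\,k\Big(\frac{x-y}{\eta}\Big).
\end{equation}
Integrating twice gives
\begin{equation}\label{eq:inc}
\E[(X_{x+h}-X_x)^2]=\eta^{2\alpha}v(h/\eta)\le C|h|^{2\alpha},\qquad
\lim_{\eta\to0}\eta^{2\alpha}v(h/\eta)=|h|^{2\alpha}.
\end{equation}
Finally, again by (\ref{eq:Xi}),
\begin{equation}\label{eq:zero}
\|X_0\|_2\le2\int_0^{\eta/2}\|\Xi'(\II a)\|_2\,da\le C\eta^\alpha .
\end{equation}
We shall use nothing else about the approximation.

\subsection{Reduction to quadratic variations}

\begin{Lemma}\label{lem:var}
If $f$ is a deterministic bounded measurable function with compact support, then
\[
\E\Big[\Big(\int_\R f(x)X'_x\,dx\Big)^2\Big]=-\half\,\eta^{2\alpha-1}\int_\R k(u)\,\|\Delta_{\eta u}f\|^2\,du .
\]
\end{Lemma}

{\bf Proof.}
By (\ref{eq:cov}), the left-hand side equals
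\[
\eta^{2\alpha-1}\int_\R k(u)\Big(\int_\R f(x)f(x+\eta u)\,dx\Big)du .
\]
The inner integral is $\|f\|^2-\half\|\Delta_{\eta u}f\|^2$, and the term $\|f\|^2$ drops out because $\int k=0$. \eop

Fix real numbers $a_j,s_j,t_j$ ($1\le j\le n$), and consider the linear combination
\[
L_\eta:=\sum_j a_j\tA_{s_j,t_j}(\eta).
\]
Let $\chi_j:={\bf 1}_{[s_j,\infty)}-{\bf 1}_{[t_j,\infty)}$ and $\ell_j:=|t_j-s_j|$, and put
\[
\phi:=\sum_ja_j\chi_j,\qquad F(x):=\sum_ja_j\chi_j(x)(Y_x-Y_{s_j}),\qquad
\Lambda:=\Big(\sum_j|a_j|\,\ell_j^{1/2}\Big)^2 .
\]
Note that $\|\phi\|^2\le\Lambda$, and that $\|\phi\|^2$ is the variance of $\sum_ja_j\,\delta W_{s_j,t_j}$.

By the definition of the area,
\begin{equation}\label{eq:L}
L_\eta=\eta^{\half(1-4\alpha)}\int_\R F(x)X'_x\,dx .
\end{equation}
The function $F$ depends only on $Y$, which is independent of $X$. So, given $Y$, the variable $L_\eta$ is centered
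Gaussian. By Lemma \ref{lem:var}, its conditional variance is
\begin{equation}\label{eq:V}
V_\eta=-\half\int_\R k(u)\,Q_\eta(u)\,du,\qquad\mbox{where}\quad Q_\eta(u):=\eta^{-2\alpha}\|\Delta_{\eta u}F\|^2 .
\end{equation}

\subsection{Asymptotic behaviour of the conditional variance}

\begin{Lemma}\label{lem:Q}
Let $u\in\R$.
\begin{itemize}
\item[(i)] For all $p\ge1$ and $\eta>0$, one has $\|Q_\eta(u)\|_p\le C_p\,\Lambda\,|u|^{2\alpha}$.
\item[(ii)] As $\eta\to0$, $Q_\eta(u)\to v(u)\|\phi\|^2$ in $L^1(\Omega)$.
\end{itemize}
\end{Lemma}

{\bf Proof.}
The product rule for differences gives
\begin{equation}\label{eq:split}
\Delta_hF=\phi\,\Delta_hY+\sum_ja_jR^j_h,\qquad R^j_h(x):=\Delta_h\chi_j(x)\,(Y_{x+h}-Y_{s_j}).
\end{equation}
The function $|\Delta_h\chi_j|$ is the indicator of a set of measure $2\min(|h|,\ell_j)$. On this set,
$|x+h-s_j|\le|h|+\ell_j$. Hence, by (\ref{eq:inc}),
\begin{equation}\label{eq:R}
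\E\|R^j_h\|^2\le C\min(|h|,\ell_j)\,\max(|h|,\ell_j)^{2\alpha}\le C\,\ell_j|h|^{2\alpha},
\end{equation}
where the last step uses $2\alpha\le1$.

\smallskip

(i) By (\ref{eq:inc}) we also have $\E\|\phi\,\Delta_hY\|^2\le C\Lambda|h|^{2\alpha}$. The triangle inequality in
$L^2(\Omega\times\R)$ then yields $\E\|\Delta_hF\|^2\le C\Lambda|h|^{2\alpha}$, which is the case $p=1$.
For each $x$, the variable $\Delta_hF(x)$ is centered Gaussian, so
$\|(\Delta_hF(x))^2\|_p=C_p\,\E[(\Delta_hF(x))^2]$. Integrating in $x$ and using Minkowski's inequality, we get
$\|Q_\eta(u)\|_p\le C_p\,\E[Q_\eta(u)]$.

\smallskip

(ii) Let $D:=\eta^{-\alpha}\Delta_{\eta u}Y$. By (\ref{eq:cov}), this centered Gaussian process has covariance
\[
\E[D(x)D(y)]=\rho\Big(\frac{x-y}{\eta}\Big),\qquad \rho(z):=\int_0^u\!\!\int_0^u k(z+a-b)\,da\,db .
\]
The function $\rho$ does not depend on $\eta$. It is bounded, tends to $0$ at infinity, and satisfies $\rho(0)=v(u)$. Thus
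$\E\|\phi D\|^2=v(u)\|\phi\|^2$. Since ${\rm Cov}(D(x)^2,D(y)^2)=2\,\E[D(x)D(y)]^2$, dominated convergence gives
\[
{\rm Var}\,\|\phi D\|^2=2\iint\phi(x)^2\phi(y)^2\,\rho\Big(\frac{x-y}{\eta}\Big)^2dx\,dy\longrightarrow0 .
\]
So $\|\phi D\|^2\to v(u)\|\phi\|^2$ in $L^2(\Omega)$. By (\ref{eq:split}), $Q_\eta(u)=\|\phi D+R\|^2$ with
$R:=\eta^{-\alpha}\sum_ja_jR^j_{\eta u}$. The first bound in (\ref{eq:R}) shows that $\E\|R\|^2=O(\eta^{1-2\alpha})\to0$.
By the Cauchy--Schwarz inequality, $\E\big|Q_\eta(u)-\|\phi D\|^2\big|\to0$. \eop

\begin{Theorem}\label{th:V}
Let
\begin{equation}\label{eq:sigma2}
\sigma^2:=-\half\int_\R k(u)v(u)\,du=\frac14\int_\R v'(u)^2\,du\in(0,\infty).
\end{equation}
Then $\|V_\eta\|_p\le C_p\Lambda$ for all $p\ge1$ and $\eta>0$, and $V_\eta\to\sigma^2\|\phi\|^2$ in $L^1(\Omega)$ as $\eta\to0$.
\end{Theorem}

{\bf Proof.}
The two integrals in (\ref{eq:sigma2}) are finite by (\ref{eq:bounds}). They agree by integration by parts, since $vv'$ vanishes at infinity.
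The bound on $\|V_\eta\|_p$ follows from (\ref{eq:V}), Minkowski's inequality, Lemma \ref{lem:Q}(i) and (\ref{eq:key}). Next,
\[
\E\big|V_\eta-\sigma^2\|\phi\|^2\big|\le\half\int_\R|k(u)|\;\E\big|Q_\eta(u)-v(u)\|\phi\|^2\big|\,du .
\]
By Lemma \ref{lem:Q}, the integrand tends to $0$ for each $u$ and is at most $C\Lambda|k(u)||u|^{2\alpha}$. This function is
integrable by (\ref{eq:key}), so the integral tends to $0$. \eop

In particular $\E[\tA_{0,1}(\eta)^2]\to\sigma^2$, so (\ref{eq:sigma2}) is the constant of Theorem A.

\section{Convergence in law of the rescaled L\'evy area}

We first identify the limit, and then prove tightness.

\begin{Theorem}\label{th:fdd}
As $\eta\to0$, the finite-dimensional distributions of $(X,Y,\tA(\eta))$ converge to those of
$(B^{(1)},B^{(2)},\sigma\,\delta W)$.
\end{Theorem}

The independence of $W$ and $B^{(1)}$ will come from the following Lemma.

\begin{Lemma}\label{lem:cross}
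For every $r\in\R$, $\E[(X_r-X_0)L_\eta\,|\,Y]\to0$ in $L^1(\Omega)$.
\end{Lemma}

{\bf Proof.}
By (\ref{eq:cov}) and (\ref{eq:bounds}),
\[
\big|\E[(X_r-X_0)X'_x]\big|=\frac{\eta^{2\alpha-1}}{2}\,\Big|v'\Big(\frac x\eta\Big)-v'\Big(\frac{x-r}\eta\Big)\Big|
\le C\big(|x|^{2\alpha-1}+|x-r|^{2\alpha-1}\big).
\]
The right-hand side is locally integrable in $x$ and does not depend on $\eta$. The function $x\mapsto\E|F(x)|$ vanishes outside a fixed compact
set, and is bounded uniformly in $\eta$ by (\ref{eq:inc}). By (\ref{eq:L}), the $L^1$-norm in question is therefore
$O(\eta^{\half(1-4\alpha)})$. \eop

{\bf Proof of Theorem \ref{th:fdd}.}
By (\ref{eq:zero}) we may replace $X$ and $Y$ with $X-X_0$ and $Y-Y_0$. Fix finitely many real numbers $b_m,c_m,r_m$, and let
\[
G_1:=\sum_mb_m(X_{r_m}-X_0),\qquad G_2:=\sum_mc_m(Y_{r_m}-Y_0),\qquad M_\eta:=\E[G_1L_\eta\,|\,Y].
\]
Given $Y$, the variable $G_1+L_\eta$ is centered Gaussian with variance $\E[G_1^2]+2M_\eta+V_\eta\ge0$. Hence
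\[
\E\big[e^{\II(G_1+G_2+L_\eta)}\big]=\E\Big[e^{\II G_2}\,e^{-\half(\E[G_1^2]+2M_\eta+V_\eta)}\Big].
\]
Since $x\mapsto e^{-x}$ is $1$-Lipschitz on $[0,\infty)$ and $\E[e^{\II G_2}]=e^{-\half\E[G_2^2]}$, it follows that
\[
\Big|\E\big[e^{\II(G_1+G_2+L_\eta)}\big]-e^{-\half(\E[G_1^2]+\E[G_2^2]+\sigma^2\|\phi\|^2)}\Big|
\le\E|M_\eta|+\half\,\E\big|V_\eta-\sigma^2\|\phi\|^2\big| .
\]
The right-hand side tends to $0$ by Lemma \ref{lem:cross} and Theorem \ref{th:V}. By (\ref{eq:inc}) and polarization,
$\E[G_1^2]$ and $\E[G_2^2]$ converge to the variances of $\sum_mb_mB^{(1)}_{r_m}$ and $\sum_mc_mB^{(2)}_{r_m}$.
Also $\sigma^2\|\phi\|^2$ is the variance of $\sigma\sum_ja_j\,\delta W_{s_j,t_j}$. So the joint characteristic function converges
to that of the three independent limit processes, and L\'evy's continuity theorem applies. \eop

{\bf Proof of Theorem A.}
We use Kolmogorov's criterion \cite[Theorem 12.3]{Bil68}: a family of continuous processes $Z$ is tight in $C(\R)$ if the
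variables $Z_0$ are tight and, for some $q\ge1$ and $\beta>1$, one has $\E|Z_t-Z_s|^q\le K_T|t-s|^\beta$ for all $T>0$ and $s,t\in[-T,T]$, with
$K_T$ uniform over the family.

Let $\eta\le1$. Since $X$ and $Y$ are Gaussian, (\ref{eq:inc}) and (\ref{eq:zero}) show that they are tight.
Now take $L_\eta=\tA_{s,t}(\eta)$, for which $\Lambda=|t-s|$. This variable is Gaussian given $Y$, so Theorem \ref{th:V} yields
\begin{equation}\label{eq:Lp}
\|\tA_{s,t}(\eta)\|_{2p}^2=C_p\|V_\eta\|_p\le C'_p\,|t-s| .
\end{equation}
Put $Z_t:=\tA_{0,t}(\eta)$. Writing $Y_x-Y_0=(Y_x-Y_s)+(Y_s-Y_0)$ in the definition of the area, we obtain Chen's relation
\begin{equation}\label{eq:Chen}
Z_t-Z_s=\tA_{s,t}(\eta)+\eta^{\half(1-4\alpha)}(X_t-X_s)(Y_s-Y_0).
\end{equation}
By (\ref{eq:Lp}) and (\ref{eq:inc}), $\|Z_t-Z_s\|_{2p}\le K_{p,T}|t-s|^\alpha$ for $s,t\in[-T,T]$. Choosing $2p\alpha>1$, we see that
$Z$ is tight too. By Theorem \ref{th:fdd}, $(X,Y,Z)$ thus converges in law in $C(\R)^3$ to $(B^{(1)},B^{(2)},\sigma W)$.

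As $X$ and $Y$ are tight, the last term in (\ref{eq:Chen}) tends to $0$ in probability, uniformly for $(s,t)$ in compact sets.
The map $Z\mapsto\delta Z$ is continuous from $C(\R)$ to $C(\R^2)$. Hence $(X,Y,\tA(\eta))$ converges in law to
$(B^{(1)},B^{(2)},\sigma\,\delta W)$. The closed form of $\sigma^2$ is Lemma \ref{lem:const} below. \eop

The convergence of moments, from which Theorem A is deduced in \cite{Unt08}, is here a consequence of it.

\begin{Corollary}
All joint moments of the finite-dimensional distributions of $(B^{(1)}(\eta),B^{(2)}(\eta),\tA(\eta))$ converge to
those of $(B^{(1)},B^{(2)},\sigma\,\delta W)$.
\end{Corollary}

{\bf Proof.}
By (\ref{eq:inc}), (\ref{eq:zero}) and (\ref{eq:Lp}), each variable involved is bounded in every $L^p(\Omega)$ for $\eta\le1$.
Their products are therefore uniformly integrable. \eop

{\bf Remark.}
Analyticity played no role. Let $B(\eta)$ be instead the convolution of $B$ with $\eta^{-1}\varrho(\cdot/\eta)$, where
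$\varrho$ is smooth, compactly supported and of integral $1$. Then (\ref{eq:bounds})--(\ref{eq:zero}) hold with
\[
v(u)=\iint\varrho(a)\varrho(b)\big(|u+a-b|^{2\alpha}-|a-b|^{2\alpha}\big)\,da\,db ,\qquad k=\half v'',
\]
apart from the intermediate expression in (\ref{eq:zero}). The proof applies unchanged, with $\sigma^2$ given by (\ref{eq:sigma2}).

\section{Appendix}

We evaluate the integral (\ref{eq:sigma2}) for the analytic approximation.

\begin{Lemma}\label{lem:const}
One has
\[
\frac14\int_\R v'(u)^2\,du=\frac{2^{4\alpha-1}\,\pi\alpha^2\,\Gamma(1-4\alpha)}{\cos^2(\pi\alpha)\,\Gamma(1-2\alpha)^2}.
\]
\end{Lemma}

{\bf Proof.}
Let $g(\xi):=\xi^{-2\alpha}e^{-\xi}$, which belongs to $L^1(0,\infty)\cap L^2(0,\infty)$. Euler's integral gives
\[
v'(u)=\frac{2\alpha}{\cos\pi\alpha}\,\Im(1-\II u)^{2\alpha-1}
=\frac{2\alpha}{\cos(\pi\alpha)\,\Gamma(1-2\alpha)}\int_0^\infty g(\xi)\sin(u\xi)\,d\xi .
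\]
By Plancherel's formula, the square of the last integral, integrated over $u\in\R$, equals
$\pi\int_0^\infty g^2=\pi\,2^{4\alpha-1}\Gamma(1-4\alpha)$. \eop

{\bf Remark.}
By the reflection formula for $\Gamma$, the same constant can be written
\[
\sigma^2=\frac{\alpha(1-2\alpha)}{\cos\pi\alpha}\cdot
\Big[\sin(\pi\alpha)\,\frac{\Gamma(2\alpha+1)}{\Gamma(2-2\alpha)}\,\Gamma(1-4\alpha)\,2^{4\alpha-1}\Big].
\]
The bracket is the closed form printed for $C_{irr,1}$ in \cite{Unt08}. The factor in front of it is the normalizing constant
of the kernel $k$. It must be included for $C_{irr,1}$ to equal $\lim_{\eta\to0}\E[\tA_{0,1}(\eta)^2]$, as stated in that paper.

\end{document}
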